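# A one-step variational principle for the spectral radius of positive operators on $L^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antonevich, Bakhtin and Lebedev expressed the spectral radius of a transfer operator, and of a single weighted shift on $L^p$, through an asymptotic invariant called $t$-entropy. We extend their variational principle to every positive operator on $L^p$, $1\le p<\infty$. The entropy has a closed form: it combines a forward and a backward one-step relative entropy, with weights $1-1/p$ and $1/p$. This determines the dual functional of Antonevich and Zajkowski for arbitrary finite sums of weighted shifts. For transfer operators we show that $t$-entropy is a one-step quantity, that it is affine, and that the principle holds for submultiplicative weights with an ergodic maximizer. This gives the spectral radius of shifts with matrix or collectively compact weights over an arbitrary map.

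## 1. Background

### Conventions

Scalar function spaces are real, and measure spaces are $\sigma$-finite and nonzero. Throughout, $1\le p<\infty$ and $1/p+1/q=1$. We put $r(T)=\lim\|T^n\|^{1/n}$ and $\ln 0=\max\emptyset=-\infty$.

As in [ABL], $L^\infty$ is identified with the continuous functions on its Gelfand spectrum. Positive functionals on $L^\infty$ are then Radon measures on the spectrum. Equivalently, they are finitely additive measures vanishing on null sets. A *state* is a positive functional of mass one. For bounded $\psi\ge0$ we write $\nu(\ln\psi)=\inf_{\varepsilon>0}\nu(\ln(\psi+\varepsilon))$.

For finite positive Radon measures on a compact space, set $D(\nu\|\omega)=\int\ln(d\nu/d\omega)\,d\nu$ if $\nu\ll\omega$, and $D(\nu\|\omega)=+\infty$ otherwise. We use the standard formula
$$-D(\nu\|\omega)=\inf_b\big[\omega(e^b)-\nu(b)-\nu(1)\big],\tag{1}$$
where $b$ may range over either continuous or bounded Borel functions.

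Let $t:K\to X$ be a continuous map of compact Hausdorff spaces. A *transfer operator* for $t$ is a positive linear map $Q:C(K)\to C(X)$ with $Q((f\circ t)h)=fQh$.

### Previous results

Let $A$ be a transfer operator for $\alpha:X\to X$, and let $M_\alpha$ be the set of invariant states. The main theorem of [ABL] (Theorems 6.10 and 11.2; see also [B]) is
$$\ln r\big(A(\psi\,\cdot)\big)=\max_{\mu\in M_\alpha}\big[\mu(\ln\psi)+\tau(\mu)\big],\qquad 0\le\psi\in C(X),\tag{2}$$
where $\tau$ is the $t$-entropy.

If $\beta$ is a measurable self-map of $(Y,m)$ with $\beta_*m\le Cm$, the adjoint $A_\beta$ of $f\mapsto f\circ\beta$ on $L^1$ is a transfer operator on $L^\infty$. From (2), [ABL, Theorem 13.1] deduces that the weighted shift $Wf=\psi\cdot f\circ\beta$ on $L^p$ satisfies
$$\ln r(W)=\max_{\mu\in M_\beta}\big[\mu(\ln\psi)+\tau(\mu)/p\big].\tag{3}$$

The best related results known to me are the following.

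* **Formulas for $\tau$.** Bakhtin and Lebedev simplified the definition [BL1] and then proved [BL2] that, for $\mu\in M_\alpha$,
$$\tau(\mu)=\inf_{n\ge1}\Big(-\frac1nD(\mu\|A^{*n}\mu)\Big).\tag{4}$$
Under additional hypotheses, for instance for open expanding maps, $\tau$ has been expressed through Kolmogorov–Sinai entropy [BK, BL3].
* **Sums of shifts.** Antonevich and Zajkowski [AZ] proved that, for sums of weighted shifts with positive coefficients, $\ln r$ is the Legendre transform of some convex functional. They constructed this functional combinatorially in the subexponential case and computed examples. Analytic functions of one weighted shift are treated in [OZ].
* **Operator weights.** Latushkin and Stepin [LS] proved a Lyapunov exponent formula for compact weights over homeomorphisms. Kwaśniewski and Lebedev [KL] extended it to weighted endomorphisms of algebras of operator-valued functions. These formulas have no entropy term. Example 8.7 of [ABL] notes that the $t$-entropy theory does not readily apply to matrix weights.
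* **One-step formulas.** For nonnegative matrices and for Feller operators in the supremum norm, such formulas belong to the theory of Donsker and Varadhan [DV].

## 2. Results

For a transfer operator $Q$ for $t:K\to X$ and a state $\pi$ on $C(K)$, define
$$H_Q(\pi)=-D(\pi\,\|\,Q^*t_*\pi).$$

### Arbitrary positive operators

A *correspondence* over $(Y,m)$ consists of a measurable space $Z$, measurable maps $s,t:Z\to Y$, and equivalent measures $\sigma,\rho$ on $Z$ such that
$$s_*\sigma\le Cm,\qquad t_*\rho\le Cm$$
for some constant $C$. It determines transfer operators $P,Q:L^\infty(Z)\to L^\infty(Y)$, for $s$ and $t$ respectively, by
$$(Ph)\,m=s_*(h\sigma),\qquad (Qh)\,m=t_*(h\rho).$$

Let $\kappa=\sigma^{1/q}\rho^{1/p}$, that is, $\kappa=(d\rho/d\sigma)^{1/p}\sigma$. By Hölder's inequality, each $0\le\psi\in L^\infty(Z)$ defines a bounded positive operator $T_\psi$ on $L^p(Y,m)$:
$$\langle g,T_\psi f\rangle=\int_Z\psi\,(g\circ s)(f\circ t)\,d\kappa .$$

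Call a state $\pi$ on $L^\infty(Z)$ *balanced* if $s_*\pi=t_*\pi$. Let $\mathcal N$ be the set of countably additive states, that is, of probability measures $\pi\ll\kappa$ on $Z$. Put
$$H=\frac1qH_P+\frac1pH_Q,\qquad F(\pi)=\pi(\ln\psi)+H(\pi).$$
Terms with the factor $1/q$ are omitted when $p=1$.

**Theorem A.** *Every nonzero positive operator on $L^p(Y,m)$ equals $T_1$ for some correspondence, possibly after $Y$ is replaced by a space with the same measure algebra. For every correspondence and every $0\le\psi\in L^\infty(Z)$ the following hold.*

*(a) Writing $\mu=s_*\pi=t_*\pi$,*
$$\ln r(T_\psi)=\max_{\pi\ \mathrm{balanced}}\Big[\pi(\ln\psi)-\frac1qD(\pi\|P^*\mu)-\frac1pD(\pi\|Q^*\mu)\Big].$$

*(b) For a state $\pi$, the Legendre dual $\inf_{\varphi\in L^\infty(Z)}[\ln r(T_{e^\varphi})-\pi(\varphi)]$ equals $H(\pi)$ if $\pi$ is balanced, and $-\infty$ otherwise.*

*(c) For every $R\ge0$,*
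$$\min_{\varphi\in L^\infty(Y),\ \|\varphi\|\le R}\ln\|e^{\varphi}T_\psi e^{-\varphi}\|=\sup_{\pi\in\mathcal N}\big[F(\pi)-R\|s_*\pi-t_*\pi\|\big],$$
*and this number decreases to $\ln r(T_\psi)$ as $R\to\infty$.*

Part (c) computes the spectral radius from countably additive measures alone. It also shows that every positive operator on $L^p$ satisfies
$$r(T)=\inf_{\varphi\in L^\infty}\|e^\varphi Te^{-\varphi}\|.\tag{5}$$
For finite matrices, (5) goes back to Stoer and Witzgall [SW].

### Sums of weighted shifts

**Theorem B.** *Let $\beta_1,\dots,\beta_N$ be measurable self-maps of $Y$ with $\beta_{k*}m\le Cm$. Let $0\le a_k\in L^\infty$, and let $Wf=\sum_k a_k\cdot f\circ\beta_k$ on $L^p(Y,m)$. Then*
$$\ln r(W)=\max\sum_{k=1}^N\Big[\mu_k(\ln a_k)-\frac1qD(\mu_k\|\mu)-\frac1pD(\mu_k\|A_{\beta_k}^*\mu)\Big].\tag{6}$$
*The maximum is over positive functionals $\mu_k$ on $L^\infty$ such that $\mu:=\sum\mu_k$ is a state and $\sum\beta_{k*}\mu_k=\mu$.*

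*Suppose in addition that:*

* *$Y$ is compact metrizable, and $m$ is a Borel measure of full support;*
* *the $\beta_k$ are homeomorphisms generating an amenable discrete group $\Gamma$;*
* *the $a_k$ are continuous, and $\beta_{k*}m=J_km$ with $J_k$ continuous and strictly positive.*

*Then (6) also holds with the $\mu_k$ ranging over Borel measures on $Y$. This last conclusion fails for some action of every finitely generated nonamenable group.*

Formula (6) assumes no invertibility, commutation or growth condition. For $N=1$ its middle term vanishes, and it becomes (3) by the next theorem.

### Transfer operators and operator weights

**Theorem C.** *Let $A$ be a transfer operator for a continuous self-map $\alpha$ of a compact Hausdorff space $X$.*

*(a) All terms under the infimum in (4) are equal. Thus*
$$\tau(\mu)=-D(\mu\|A^*\mu),\qquad\mu\in M_\alpha .$$
*Moreover, $\tau$ is affine on $M_\alpha$.*

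*(b) Let $0\le w_n\in C(X)$ satisfy $w_{n+k}\le w_n\cdot w_k\circ\alpha^n$, and put $\chi(\mu)=\lim\frac1n\mu(\ln w_n)$. Then*
$$\lim_{n\to\infty}\frac1n\ln\|A^nw_n\|=\max_{\mu\in M_\alpha}\big[\chi(\mu)+\tau(\mu)\big],$$
*and the maximum is attained at an ergodic measure.*

Formula (2) is the case $w_n=\prod_{i<n}\psi\circ\alpha^i$.

**Theorem D.** *Let $\beta_*m\le Cm$, let $E$ be a separable Banach space, and let $a:Y\to\mathcal B(E)$ be strongly measurable. Assume that $\{a(y)v:y\in Y,\ \|v\|\le1\}$ is relatively compact, as it is for every bounded matrix weight. Put $a_n(y)=a(y)a(\beta y)\cdots a(\beta^{n-1}y)$. Then the operator $Vf(y)=a(y)f(\beta y)$ on $L^p(Y,m;E)$ satisfies*
$$\ln r(V)=\max_\mu\Big[\lim_n\frac1n\mu(\ln\|a_n\|)-\frac1pD(\mu\|A_\beta^*\mu)\Big],$$
*where $\mu$ ranges over the ergodic invariant states on $L^\infty$. Relative compactness cannot be replaced by boundedness.*

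### What is new

The main contribution is Theorem A for $1<p<\infty$, together with Theorem B. The derivation of (3) rests on an identity that turns the $L^p$ norm of a power of one shift into the supremum norm of a power of a transfer operator. That identity is lost already for a sum of two shifts. Lemma 3 below replaces it.

To my knowledge, Theorems C(b) and D are also new for arbitrary maps. The case $p=1$ of Theorem A(a) and the one-step formula in Theorem C(a) are of Donsker–Varadhan type, although I have not seen the latter in the literature on $t$-entropy.

## 3. Three lemmas

**Lemma 1.** *For a transfer operator $Q$ for $t:K\to X$ and a state $\pi$ on $C(K)$,*
$$H_Q(\pi)=\inf\{-\pi(b):b\in C(K),\ Qe^b\le1\}=\inf_{b\in C(K)}\big[\ln\|Qe^b\|-\pi(b)\big].$$
*In particular, $H_Q$ is concave, weak\* upper semicontinuous, and bounded above.*

*Proof.* Let $\mu=t_*\pi$. If $Qe^b\le1$, then (1) gives $H_Q(\pi)\le-\pi(b)$.

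Conversely, take any $b$ and $\varepsilon>0$, and put $b'=b-\ln(Qe^b+\varepsilon)\circ t$. Then $Qe^{b'}\le1$ and
$$-\pi(b')=\mu(\ln(Qe^b+\varepsilon))-\pi(b)\le\mu(Qe^b)-\pi(b)-1+\varepsilon .$$
By (1), this proves the first equality. The second follows by adding constants to $b$. ∎

The next lemma is the converse of Schur's test, due in essence to Gagliardo [G].

**Lemma 2.** *If $S$ is a positive operator on $L^p$ with $\|S\|<1$, there are strictly positive $f,h\in L^p$ with*
$$Sf\le h,\qquad S^*(h^{p-1})\le f^{p-1}.$$

*Proof.* Fix a strictly positive $\xi\in L^p$. If $p=1$, take $f=\xi$ and $h=\xi+S\xi$.

If $p>1$, start from $f_0=h_0=0$ and put
$$h_{k+1}=\xi+Sf_k,\qquad f_{k+1}=\xi+\big(S^*(h_k^{p-1})\big)^{q-1}.$$
Both sequences increase. They are bounded in $L^p$, because
$$\|h_{k+1}\|\le\|\xi\|+\|S\|\|f_k\|,\qquad \|f_{k+1}\|\le\|\xi\|+\|S\|^{q-1}\|h_k\|.$$
They therefore converge in $L^p$, and their limits have the required properties. ∎

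**Lemma 3.** *Let $T$ be a positive operator on $L^p$ and let $c>r(T)$. There are $n\ge1$ and $\varphi_0,\dots,\varphi_n\in L^\infty$ such that $\varphi_0\le\varphi_n$ and*
$$\|e^{\varphi_{j+1}}Te^{-\varphi_j}\|\le c\qquad(0\le j<n).$$

*Proof.* Choose $\delta>0$ with $r(T)/c+\delta<1$, and put $S=T/c+\delta I$. The term $\delta I$ is what will make the $\varphi_j$ bounded. Since $r(S)<1$, we have $\|S^n\|<1$ for some $n$. Apply Lemma 2 to $S^n$, and for $0\le j\le n$ set
$$f_j=S^jf,\qquad g_j=(S^*)^{n-j}(h^{p-1}),\qquad w_j=g_jf_j^{1-p}.$$

We have $f_{j+1}\ge\delta f_j$ and $g_j\ge\delta g_{j+1}$. Hence all these functions are strictly positive, and $w_{j+1}\le\delta^{-p}w_j$. The two inequalities of Lemma 2 give $w_0\le1\le w_n$. Consequently
$$\delta^{pn}\le w_j\le\delta^{-pn}.$$
So $\varphi_j=\frac1p\ln w_j$ is bounded, and $\varphi_0\le\varphi_n$.

Let $x\in L^p$ with $x/f_j$ bounded. Then
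$$|Sx|^p\le(Sf_j)^{p-1}\,S(|x|^pf_j^{1-p}).$$
This is trivial for $p=1$. For $p>1$, apply $S$ to Young's inequality
$$|x|\le\frac{\theta^q}{q}f_j+\frac{\theta^{-p}}{p}|x|^pf_j^{1-p}$$
and take the infimum over rational $\theta>0$. It follows that
$$\int|Sx|^pw_{j+1}\,dm\le\int g_{j+1}\,S(|x|^pf_j^{1-p})\,dm=\int|x|^pw_j\,dm .$$
Such $x$ are dense in $L^p$, so $\|e^{\varphi_{j+1}}Se^{-\varphi_j}\|\le1$. Since $0\le T\le cS$, the lemma follows. ∎

## 4. Proof of Theorem A

### Step 1. Representing a positive operator

This is a change-of-density argument of a known kind; compare Weis [W].

Replace $Y$ by the Gelfand spectrum $X$ of $L^\infty$. To do so, regard a probability measure $m_0$ equivalent to $m$ as a Radon measure on $X$, and transport the density $dm/dm_0$. This changes no $L^p$ space, and now $L^\infty=C(X)$.

Let $T\ne0$ be positive and let $c>\|T\|$. Lemma 2 gives strictly positive $f,h\in L^p$ such that, with $g=h^{p-1}$,
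$$Tf\le ch,\qquad T^*g\le cf^{p-1}.$$

The bilinear form $B(u,v)=\langle ug,T(vf)\rangle$ on $C(X)$ is bounded and positive. If $\sum u_i\otimes v_i\ge0$ on $X\times X$, then $\sum B(u_i,v_i)\ge0$. Indeed, approximate each $u_i$ uniformly by $\sum_ju_i(x_j)e_j$, where $(e_j)$ is a fine partition of unity, and note that $\sum_jB(e_j,\sum_iu_i(x_j)v_i)\ge0$.

By the Stone–Weierstrass and Riesz theorems, $B(u,v)=\int u\otimes v\,d\eta$ for a nonzero positive Radon measure $\eta$ on $Z=X\times X$. Let $s,t$ be the two projections. Then $s_*\eta=(g\,Tf)m$ and $t_*\eta=(f\,T^*g)m$. Put
$$\sigma=(h\circ s)^{-p}\eta,\qquad\rho=(f\circ t)^{-p}\eta .$$
These measures are equivalent, $s_*\sigma\le cm$, $t_*\rho\le cm$, and $(g\circ s)(f\circ t)\kappa=\eta$.

Thus $T$ and $T_1$ have the same bilinear form on the pairs $(ug,vf)$. These pairs are dense in $L^q\times L^p$ (for $p=1$, note that $g=1$). Hence $T=T_1$.

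### Step 2. A formula for the norm

Now fix any correspondence and write $T=T_\psi$. By Lemma 1, $F$ is concave, upper semicontinuous and bounded above on the compact set of all states. We claim that
$$\ln\|T\|=\sup_{\pi\in\mathcal N}F(\pi)=\max_{\pi\ \mathrm{state}}F(\pi).\tag{7}$$
The first equality is a norm–entropy duality of the kind used in [CC].

Call $\varphi\in L^\infty(Z)$ *normalized* if $\varphi=b_1/q+b_2/p$ with $b_1,b_2$ bounded, $Pe^{b_1}\le1$ and $Qe^{b_2}\le1$. Lemma 1 and Hölder's inequality give, respectively,
$$H(\pi)=\inf\{-\pi(\varphi):\varphi\text{ normalized}\},\qquad \|T_{e^\varphi}\|\le1\ \text{ for normalized }\varphi .\tag{8}$$

*Upper bound for $\|T\|$.* Let $f\in L^p$ and $g\in L^q$ be nonnegative unit vectors with $c=\langle g,Tf\rangle>0$. Put
$$\pi=c^{-1}\psi\,(g\circ s)(f\circ t)\,\kappa\in\mathcal N.$$
For normalized $\varphi$ and $\varepsilon>0$, Jensen's inequality gives
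$$\pi\big(\varphi-\ln(\psi+\varepsilon)\big)\le\ln\pi\Big(\frac{e^\varphi}{\psi+\varepsilon}\Big)\le\ln\frac{\langle g,T_{e^\varphi}f\rangle}{c}\le-\ln c .$$
By (8), $\ln c\le F(\pi)$. Therefore $\ln\|T\|\le\sup_{\mathcal N}F$.

*Lower bound for $\|T\|$.* By scaling $\psi$, it suffices to show that $\|T\|<1$ implies $F(\pi)\le0$ for every state $\pi$.

If $p=1$, then $Q\psi=T^*1\le1$. Lemma 1 with $b=\ln(\psi+\varepsilon)$ gives $F(\pi)\le\ln(1+\varepsilon\|Q\|)$, and we let $\varepsilon\to0$.

If $p>1$, take $f,h$ from Lemma 2 for $T$ and put
$$u=\psi\,\frac{f\circ t}{h\circ s}\,\frac{d\kappa}{d\sigma},\qquad v=\psi\Big(\frac{h\circ s}{f\circ t}\Big)^{p-1}\frac{d\kappa}{d\rho}.$$
Then $u^{1/q}v^{1/p}=\psi$, and
$$s_*(u\sigma)=\frac{Tf}{h}\,m\le m,\qquad t_*(v\rho)=\frac{T^*(h^{p-1})}{f^{p-1}}\,m\le m .$$

The functions $u,v$ may be unbounded, so we truncate them. Given $\varepsilon>0$, choose $L$ such that both $L^{1/q}\varepsilon^{1/p}$ and $\varepsilon^{1/q}L^{1/p}$ exceed $\|\psi\|_\infty$. Put $u'=\min(u,L)+\varepsilon$ and $v'=\min(v,L)+\varepsilon$. Then
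$$\psi\le u'^{1/q}v'^{1/p},\qquad Pu'\le1+\varepsilon\|P\|,\qquad Qv'\le1+\varepsilon\|Q\|.$$
Applying Lemma 1 to $\ln u'$ and $\ln v'$ gives
$$F(\pi)\le\frac1q\ln(1+\varepsilon\|P\|)+\frac1p\ln(1+\varepsilon\|Q\|).$$
Letting $\varepsilon\to0$ completes the proof of (7).

For $\varphi,\varphi'\in L^\infty(Y)$, the operator $e^{\varphi'}Te^{-\varphi}$ corresponds to the weight $\psi\exp(\varphi'\circ s-\varphi\circ t)$. So (7) gives
$$\ln\|e^{\varphi'}Te^{-\varphi}\|=\sup_\pi\big[F(\pi)+s_*\pi(\varphi')-t_*\pi(\varphi)\big],\tag{9}$$
where $\pi$ may range over either $\mathcal N$ or all states.

### Step 3. The lower bound for the spectral radius

Let $\pi$ be balanced, with marginal $\mu$, and let $c>r(T)$. Lemma 3 and (9) give
$$F(\pi)+\mu(\varphi_{j+1})-\mu(\varphi_j)\le\ln c\qquad(0\le j<n).$$
Sum over $j$ and use $\varphi_n\ge\varphi_0$. This yields $F(\pi)\le\ln c$. Hence
$$\max_{\pi\ \mathrm{balanced}}F(\pi)\le\ln r(T).\tag{10}$$
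The balanced states form a compact set, so the maximum is attained when this set is nonempty.

### Step 4. Proof of (a) and (c)

If $T=0$, then $F\equiv-\infty$ by (7), and both statements are trivial. Otherwise $\mathcal N_0=\{\pi\in\mathcal N:F(\pi)>-\infty\}$ is nonempty and convex.

We use the Kneser–Fan minimax theorem [F]. It says that $\min_x\sup_y\Psi=\sup_y\min_x\Psi$ for a real function $\Psi$ that is convex and lower semicontinuous in $x$ on a compact convex set, and concave in $y$ on a convex set.

Apply it to
$$\Psi(\varphi,\pi)=F(\pi)+(s_*\pi-t_*\pi)(\varphi),$$
with $\varphi$ in the weak\* compact ball of radius $R$ in $L^\infty(Y)$ and $\pi\in\mathcal N_0$. This function is weak\* continuous in $\varphi$, because both marginals of $\pi$ have densities in $L^1$. Together with (9), the theorem gives the identity in (c).

Let $\gamma$ be the decreasing limit of its two sides as $R\to\infty$. Similar operators have the same spectral radius, so $\gamma\ge\ln r(T)$. If $\gamma=-\infty$, then (10) finishes the proof.

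If $\gamma>-\infty$, consider the sets
$$K_R=\{\pi\text{ a state}:F(\pi)-R\|s_*\pi-t_*\pi\|\ge\gamma\}.$$
The function defining $K_R$ is upper semicontinuous and has supremum at least $\gamma$. So the $K_R$ are nonempty, compact and nested. A common point $\pi$ must be balanced, and it satisfies $F(\pi)\ge\gamma$. With (10),
$$\ln r(T)\le\gamma\le\max_{\pi\ \mathrm{balanced}}F(\pi)\le\ln r(T).$$
This proves (a) and (c).

### Step 5. Proof of (b)

If $\pi$ is balanced, the infimum is at least $H(\pi)$ by (a). It is at most $H(\pi)$ by (8).

If $\pi$ is not balanced, choose $u\in L^\infty(Y)$ with $s_*\pi(u)>t_*\pi(u)$, and put $\varphi_n=n(u\circ s-u\circ t)$. Then $T_{e^{\varphi_n}}$ is similar to $T_1$, while $\pi(\varphi_n)\to\infty$. So the infimum is $-\infty$. ∎

**Remark.** Formula (5) fails on general Banach lattices. Take the $\ell^2$-sum over $j\in\mathbb Z$ of copies of $\mathbb R^2$, with the maximum norm for even $j$ and the sum norm for odd $j$. The shift $T$ has $r(T)=1$, since $T^2$ is an isometry.

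Let $M$ be a positive diagonal operator with blocks $M_j$, bounded and with bounded inverse, and put $d_j=(\det M_j)^{1/2}$. The $j$-th block of $MTM^{-1}$ has norm at least $2d_{j+1}/d_j$ for even $j$, and at least $d_{j+1}/d_j$ for odd $j$. Hence $\|MTM^{-1}\|^{2n}\ge2^nd_{2n}/d_0$ for all $n$, and so $\|MTM^{-1}\|\ge\sqrt2$.

## 5. Proof of Theorem B

Write $A_k=A_{\beta_k}$. Take $Z=Y\times\{1,\dots,N\}$, $s(y,k)=y$ and $t(y,k)=\beta_ky$. Let $\sigma=\rho$ be the product of $m$ with counting measure, and let $\psi(y,k)=a_k(y)$. Then $T_\psi=W$.

A state on $L^\infty(Z)$ is a family $(\mu_k)$ of total mass one. It is balanced exactly when $\sum\mu_k=\sum\beta_{k*}\mu_k$. Moreover $P^*\mu=(\mu)_k$ and $Q^*\mu=(A_k^*\mu)_k$. So (6) is Theorem A(a).

**The amenable case.** Here $C(Y)$ embeds isometrically in $L^\infty(m)$, and $A_kh=J_k\cdot h\circ\beta_k^{-1}$ preserves $C(Y)$.

Restricting a balanced family from $L^\infty(m)$ to $C(Y)$ gives a balanced Borel family. Restriction preserves $\mu_k(\ln a_k)$ and, by (1), does not increase the divergences. It therefore suffices to lift each balanced Borel family $(\mu_k)$ to $L^\infty(m)$ without decreasing the expression in (6).

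Put $\lambda=\sum_{\gamma\in\Gamma}c_\gamma\gamma_*\mu$, with summable $c_\gamma>0$. This measure is quasi-invariant, and $\mu_k$, $\mu$ and $A_k^*\mu$ are absolutely continuous with respect to it.

Let $\mathcal E$ be the set of positive linear maps $\Phi:L^\infty(m)\to L^\infty(\lambda)$ with $\Phi f=f$ for $f\in C(Y)$. Kantorovich's extension theorem says that a positive map from a majorizing subspace into a Dedekind complete vector lattice has a positive extension. Hence $\mathcal E\neq\emptyset$.

The set $\mathcal E$ is convex and compact for pointwise weak\* convergence. The group $\Gamma$ acts on it by the continuous affine maps
$$(\gamma\Phi)(h)=\Phi(h\circ\gamma)\circ\gamma^{-1}.$$
By amenability there is a fixed point $\Phi$, so $\Phi(h\circ\gamma)=(\Phi h)\circ\gamma$.

For $f\in C(Y)$, the Schwarz inequality for the positive unital map $\Phi$ gives
$$|\Phi(fh)-\Phi f\,\Phi h|^2\le\big(\Phi(f^2)-(\Phi f)^2\big)\big(\Phi(h^2)-(\Phi h)^2\big)=0 .$$
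Thus $\Phi$ is $C(Y)$-linear, and consequently $\Phi A_k=A_k\Phi$.

For $\nu\ll\lambda$ put $\tilde\nu=\nu\circ\Phi$. The family $(\tilde\mu_k)$ is balanced. It satisfies $\tilde\mu_k(\ln a_k)=\mu_k(\ln a_k)$ and $A_k^*\tilde\mu=(A_k^*\mu)^\sim$. Jensen's inequality $e^{\Phi b}\le\Phi e^b$ and (1) give
$$D(\tilde\nu\|\tilde\omega)\le D(\nu\|\omega)\qquad(\nu,\omega\ll\lambda).$$
So $(\tilde\mu_k)$ is the required lift.

**The nonamenable case.** Let $\beta_1,\dots,\beta_N$ be a symmetric generating set of a nonamenable group $\Gamma$. Let it act by translations on the one-point compactification $Y=\Gamma\cup\{\infty\}$. Take counting measure on $\Gamma$, $a_k=1$ and $p=2$. The Borel family $\mu_k=\delta_\infty/N$ gives the value $\ln N$ in (6). But $r(W)<N$ by Kesten's criterion [K]. ∎

## 6. Proof of Theorem C

Write $S_nb=\sum_{i<n}b\circ\alpha^i$. The transfer identity gives, by induction,
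$$Ae^b\le1\ \Longrightarrow\ A^ne^{S_nb}\le1.\tag{11}$$

**Part (a).** Let $\mu\in M_\alpha$. The operator $A^n$ is a transfer operator for $\alpha^n$, and $H_{A^n}(\mu)=-D(\mu\|A^{*n}\mu)$. Lemma 1 and (11) give $H_{A^n}(\mu)\le nH_A(\mu)$.

Conversely, suppose $A^{n+1}e^b\le1$, and put $u=\ln(A^ne^b+\varepsilon)$. Then $A^ne^{b-u\circ\alpha^n}\le1$ and $Ae^u\le1+\varepsilon\|A\|$. By Lemma 1 and invariance,
$$H_{A^n}(\mu)\le\mu(u)-\mu(b),\qquad H_A(\mu)\le\ln(1+\varepsilon\|A\|)-\mu(u).$$
Add these inequalities, let $\varepsilon\to0$, and take the infimum over $b$. This gives $H_{A^n}(\mu)+H_A(\mu)\le H_{A^{n+1}}(\mu)$. Therefore
$$H_{A^n}(\mu)=nH_A(\mu),\tag{12}$$
and (4) gives $\tau=H_A$ on $M_\alpha$.

Now let $\mu=\theta\mu_1+(1-\theta)\mu_2$, with $\mu_i\in M_\alpha$ and $0<\theta<1$. If $A^ne^{b_i}\le1$ for $i=1,2$, then $b=\max(b_1,b_2)-\ln2$ also satisfies $A^ne^b\le1$. Hence
$$H_{A^n}(\mu)\le\theta H_{A^n}(\mu_1)+(1-\theta)H_{A^n}(\mu_2)+\ln2 .$$
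Divide by $n$, use (12), and let $n\to\infty$. This shows that $\tau$ is convex. It is concave by Lemma 1, so it is affine.

**Part (b).** Put $c_n=\|A^nw_n\|$. Since $A^{n+k}w_{n+k}\le A^k(w_kA^nw_n)$, the sequence $(c_n)$ is submultiplicative. So $\Lambda=\lim\frac1n\ln c_n$ exists. Similarly, the limit defining $\chi$ exists and equals the infimum over $n$. Thus $\chi$ is affine and upper semicontinuous on $M_\alpha$.

Apply Lemma 1 to $A^n$ with $b=\ln(w_n+\varepsilon)$, let $\varepsilon\to0$, and use (12). This gives $\mu(\ln w_n)+n\tau(\mu)\le\ln c_n$. Hence $\chi+\tau\le\Lambda$ on $M_\alpha$. If $\Lambda=-\infty$, every ergodic measure is a maximizer.

Assume $\Lambda>-\infty$, so that every $c_n$ is positive. Choose $x_n$ with $A^nw_n(x_n)=c_n$, and define states
$$\pi_n(h)=\frac{A^n(w_nh)(x_n)}{c_n},\qquad\mu_n=\frac1n\sum_{i<n}\alpha^i_*\pi_n .$$
Let $\mu$ be a weak\* cluster point of $(\mu_n)$. It is invariant, because $\|\alpha_*\mu_n-\mu_n\|\le2/n$.

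We now use the standard block estimate of subadditive thermodynamic formalism; compare [CFH]. Fix $k\ge1$ and $\varepsilon>0$. Put
$$u=\tfrac1k\ln(w_k+\varepsilon),\qquad L=\max(1,\|w_1\|,\dots,\|w_k\|).$$
For $n\ge2k$ and $0\le i<k$, cut the orbit into blocks of length $k$ starting at time $i$. This gives
$$w_n\le L^2\exp\Big(k\sum_{0\le j\le n-k,\ \ j\equiv i\ (\mathrm{mod}\ k)}u\circ\alpha^j\Big).$$
The geometric mean over $i$ gives $w_n\le\exp(C+S_nu)$, where $C=2\ln L+k\|u\|$ does not depend on $n$.

If $Ae^b\le1$, then Jensen's inequality and (11) give
$$n\mu_n(b-u)=\pi_n(S_nb-S_nu)\le\ln\pi_n(e^{S_nb-S_nu})\le C-\ln c_n .$$
Dividing by $n$ and passing to the cluster point yields $\Lambda\le\mu(u)-\mu(b)$. The measure $\mu$ does not depend on $b$, $\varepsilon$ or $k$. Taking infima over all three gives $\Lambda\le\chi(\mu)+\tau(\mu)$.

Finally, $\chi+\tau$ is affine and upper semicontinuous, so its maximizers form a nonempty closed face of $M_\alpha$. By the Krein–Milman theorem this face contains an extreme point of $M_\alpha$, that is, an ergodic measure. ∎

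## 7. Proof of Theorem D

Write $A=A_\beta$ and $L=\|A\|^{1/p}$. For $h\in L^\infty$ put $N_n(h)=\|A^n|h|^p\|_\infty^{1/p}$. By the definition of $A$, this is the norm of $f\mapsto h\cdot f\circ\beta^n$ on scalar $L^p$. So $N_n$ is a monotone seminorm, and $N_{n+1}\le LN_n$.

Let $d_n=N_n(\|a_n\|)$. Apply Theorem C on the spectrum of $L^\infty$, with $w_n=\|a_n\|^p$. It shows that $\lim\frac1n\ln d_n$ equals the asserted maximum. It remains to prove that $r(V)=\lim d_n^{1/n}$.

Since $V^nf=a_n\cdot f\circ\beta^n$, we have $\|V^n\|\le d_n$. For the reverse inequality, test $V^n$ on functions $\xi(\cdot)v$, with $\xi$ scalar and $v\in E$. This gives
$$N_n(\|a_nv\|)\le\|V^n\|\,\|v\|.$$

Let $v_1,\dots,v_l$ be an $\varepsilon$-net of $\{a(y)v:y\in Y,\ \|v\|\le1\}$. Because $a_{n+1}=a_n\cdot a\circ\beta^n$, we have pointwise
$$\|a_{n+1}\|\le\sum_i\|a_nv_i\|+\varepsilon\|a_n\|.$$
Applying $N_{n+1}$ gives
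$$d_{n+1}\le L\Big(\sum_i\|v_i\|\Big)\|V^n\|+L\varepsilon\,d_n .$$
Iterating this recurrence yields $\lim d_n^{1/n}\le\max(r(V),L\varepsilon)$. Letting $\varepsilon\to0$ proves the formula.

To see that boundedness is not enough, let $\beta$ be the shift on $\{0,1\}^{\mathbb N}$ with the uniform Bernoulli measure. Take $p=2$ and $E=\ell^2$. Let $U_0,U_1$ be isometries with $U_0U_0^*+U_1U_1^*=I$, and put $a(y)=U_{y_1}^*$. Then $\|Vf\|^2=\frac12\|f\|^2$ for all $f$, so $\ln r(V)=-\frac12\ln2$. But $\|a_n\|\equiv1$ and $A1=1$, so by Theorem C the right-hand side of the formula is $0$. ∎
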